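\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wal}{\widehat{\alpha}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}

\title{Short proofs of supercriticality for the SIRS process on random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three survival theorems of Lam and Nguyen for the SIRS process. The first two give survival for time $e^{\Theta(n)}$ on sparse supercritical configuration models: for large rates in general, and for all rates when the degrees are heavy-tailed. We deduce both from one criterion, whose proof consists of a union bound and two Chernoff bounds. The third gives strong survival on Galton--Watson trees. We deduce it from a one-generation recursion that uses no high-degree vertices, and this removes two hypotheses on the offspring distribution.
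\end{abstract}

\maketitle

\section{Introduction}

In the SIRS process on a graph $G=(V,E)$, every vertex is susceptible, infected, or recovered (that is, immune). The process has an infection rate $\la>0$ and a deimmunization rate $\alpha>0$, and it moves as follows.
\begin{itemize}
\item A susceptible vertex catches the infection at rate $\la$ along each edge that joins it to an infected vertex.
\item An infected vertex becomes immune at rate $1$.
\item An immune vertex becomes susceptible at rate $\alpha$.
\end{itemize}
The \emph{survival time} $\tau$ is the first time at which no vertex is infected.

Without the immune state this is the contact process, for which survival is well understood on trees \cite{Pem,Lig,HD} and on configuration models \cite{BNNS}. Immunity destroys monotonicity, since an extra infection now can create an obstacle later. It also weakens stars, which hold the SIRS infection only for polynomial time \cite{FGKKP,LNY}. Exponential survival on dense expanders was proved by Friedrich--G\"obel--Klodt--Krejca--Pappik \cite{FGKKP}. For results on lattices, see \cite{DN,AS,MSTV}.

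Lam and Nguyen \cite{LN} recently proved three survival theorems for sparse random graphs and trees. This paper gives simpler proofs of all three, which we state in the next three subsections. Throughout, $\mu$ is a distribution on the non-negative integers, $D\sim\mu$, and $d:=\E D$.

\subsection{Exponential survival on sparse random graphs}
We write $\mathcal G_{conf}(n,\mu)$ for the configuration model with degree distribution $\mu$, and $\mathcal G(n,\mu)$ for the corresponding simple graph. Both are defined in Section \ref{subsec:graphs}.

\begin{theorem}[{\cite[Theorem 1.1]{LN}}]\label{thm:sparse}
Assume that $d<\infty$ and $\E D(D-2)>0$. There is a constant $c_\mu$ such that, whenever $\la,\alpha>c_\mu$, the SIRS process on $G_n\sim\mathcal G_{conf}(n,\mu)$ started with every vertex infected satisfies $\tau=\exp(\Theta_{\la,\alpha,\mu}(n))$ w.h.p. If $\E D^2<\infty$, the conclusion also holds for $G_n\sim\mathcal G(n,\mu)$.
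\end{theorem}

In \cite{LN}, the assumption $d<\infty$ appears in the surrounding text, as bounded average degree, rather than in the statement. It cannot be omitted: Section \ref{subsec:infinite} gives a distribution with $d=\infty$ for which the conclusion fails at all rates.

\subsection{All rates are supercritical on heavy-tailed networks}

\begin{theorem}[{\cite[Theorem 1.2]{LN}}]\label{thm:heavy}
Assume that $d<\infty$ and
\begin{equation}\label{eq:heavy}
\limsup_{M\to\infty}M^2\mu([M,\infty))=\infty .
\end{equation}
For every $\la,\alpha>0$, the SIRS process on $G_n\sim\mathcal G_{conf}(n,\mu)$ started with every vertex infected satisfies $\tau=\exp(\Theta_{\la,\alpha,\mu}(n))$ w.h.p.
\end{theorem}

The hypothesis in \cite{LN} is that $\limsup_M M^2\mu([M,f(M)])=\infty$ for some function $f$, which is equivalent to \eqref{eq:heavy}. It covers power laws with exponent in $(2,3)$. For power laws with larger exponents, stretched exponential lower bounds are due to Chatterjee--Sivakoff--Wascher \cite{CSW} and He--Dhara--Mukherjee \cite{HDM}.

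\subsection{Strong survival on Galton--Watson trees}
Put $\wal:=\alpha/(\alpha+1)$ and
\begin{equation}\label{eq:p}
p:=\frac{\alpha\la}{(\alpha+1)(\la+1)+1}.
\end{equation}

\begin{theorem}\label{thm:tree}
Assume that $p^2d>1$. There is a constant $x_*=x_*(\mu,\la,\alpha)>0$ with the following property. Attach a Galton--Watson tree $\mathcal T\sim GW(\mu)$ by its root to a vertex $\rho$ of an arbitrary deterministic tree. Start the SIRS process on the resulting tree from any configuration with finitely many infected vertices, one of which is $\rho$. Then
\[
\P(\rho\text{ is re-infected infinitely often})\ge x_* .
\]
\end{theorem}

The inequality $p\sqrt d>1$ rearranges to $\la(\alpha+1)(\wal\sqrt d-1)>\alpha+2$. So our assumption says exactly that
\[
\wal>\frac1{\sqrt d}\qquad\text{and}\qquad \la>\frac{\alpha+2}{\alpha+1}\,\bigl(\wal\sqrt d-1\bigr)^{-1}.
\]
These are the conditions on the rates in \cite[Theorem 1.3]{LN}. That theorem also requires that $\mu$ have unbounded support and that $\limsup_n\mu([n,\infty))\exp(n^{\alpha-\delta})=\infty$ for some $\delta>0$. Theorem \ref{thm:tree} needs neither. In particular it applies to $b$-ary trees, and to Poisson offspring without the restriction $\alpha>1$.

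\subsection{Organization}
Section \ref{sec:prelim} fixes the models, and Section \ref{sec:forced} contains two local estimates. We prove Theorem \ref{thm:sparse} in Section \ref{sec:sparse}, Theorem \ref{thm:heavy} in Section \ref{sec:heavy}, and Theorem \ref{thm:tree} in Section \ref{sec:tree}. Apart from textbook probability, the only result we quote is Janson's estimate for the probability that a configuration is simple. It is needed only for the last sentence of Theorem \ref{thm:sparse}.

\subsection{Proof sketch and relation to earlier work}
Like \cite{LN}, we handle immunity by counting only \emph{forced infections}, which succeed regardless of the earlier state of the target. This notion and the value \eqref{eq:p} are taken from \cite{LN}. Related comparisons appear in \cite{AS,CSW}.

For Theorem \ref{thm:sparse}, the proof in \cite{LN} relies on the embedded expander theorem of \cite{BNNS}. For Theorem \ref{thm:heavy}, it builds a different expander by extracting a core with the cut-off line algorithm. We use a weaker structure that is much easier to find: a family of disjoint short paths, called \emph{blocks}, in which any two large subfamilies are joined by an edge. If there are $\gamma n$ blocks, each with $M$ unpaired half-edges, a union bound gives this property as soon as $\gamma M^2$ is large. For heavy tails, the blocks are single vertices of high degree. In general, they are pieces of length $L$ of a depth-first search path. Then $M$ is of order $L$ and $\gamma$ is of order $1/L$, so $\gamma M^2$ is large when $L$ is.

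Several ingredients here are known. Finding long paths by depth-first search goes back to \cite{AKS,KS}, and was carried out for the configuration model in \cite{EFMN}. Cutting a graph into connected pieces and linking them by fresh random edges is a form of sprinkling, used for example in \cite{KRS}. Deducing metastability from a property of all sets of a given size is common for the contact process; see \cite{BNNS,CD}.

For Theorem \ref{thm:tree}, we send the infection down the tree and back up. This is the mechanism behind the quantity $1/\sqrt d$ in the theory of the contact process on trees \cite{Pem,LS,SS,Lig}. In \cite{LN}, following \cite{Pem,HD}, the recursion is indexed by time, and stars hold the infection until a prescribed time window. We index it by the depth of the trip and let the trip end at a stopping time. The infection then never has to wait, so no stars are needed.

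\subsection{Notation}
The abbreviation w.h.p.\ means with probability tending to $1$ as $n\to\infty$, under the joint law of the graph and the process. Probabilities on trees also refer to the joint law. The $\sigma$-algebra $\mathcal F_t$ is generated by the graph, the initial configuration, and the clocks up to time $t$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random graphs}\label{subsec:graphs}
Let $d_1,\dots,d_n$ be i.i.d.\ with law $\mu$, conditioned on the total $\ell:=\sum_i d_i$ being even. (If $D$ is always odd, we take $n$ even.) The conditioning event has probability $\frac12\bigl(1+(\E(-1)^D)^n\bigr)$, which stays away from $0$, so the weak law of large numbers still applies to the degrees.

To form $\mathcal G_{conf}(n,\mu)$, give vertex $i$ exactly $d_i$ half-edges and pair all half-edges uniformly at random. The pairing can be \emph{revealed} one edge at a time: select any unpaired, or \emph{free}, half-edge and match it to a uniformly chosen other free half-edge. After any number of steps, the rest of the pairing is uniform on the free half-edges.

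Given the degrees, $\mathcal G(n,\mu)$ is a uniform simple graph with those degrees. Equivalently, it is the outcome of the pairing conditioned to be simple. Janson \cite[Theorem 1.1]{Jan} proved that, for degree sequences with $\ell\to\infty$, the probability of being simple is bounded away from $0$ if $\sum_i d_i^2=O(\ell)$. When $0<\E D^2<\infty$, w.h.p.\ we have $\ell\ge dn/2$ and $\sum_i d_i^2\le 2n\E D^2$. In that case, therefore, every event that holds w.h.p.\ for $\mathcal G_{conf}(n,\mu)$ also holds w.h.p.\ for $\mathcal G(n,\mu)$.

\subsection{Graphical representation}
The process is driven by independent Poisson processes, called \emph{clocks}. Each vertex $v$ has a clock $\fR_v$ of \emph{recovery marks}, of rate $1$, and a clock $\fD_v$ of \emph{deimmunization marks}, of rate $\alpha$. Each oriented edge $uv$ has a clock $\fI_{uv}$ of \emph{arrows}, of rate $\la$.

A recovery mark turns an infected vertex immune. A deimmunization mark turns an immune vertex susceptible. An arrow from an infected vertex infects its target if the target is susceptible. In all other cases nothing happens. Our arguments work whether parallel edges have separate clocks or share one.

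We say that $v$ \emph{owns} $\fR_v$, $\fD_v$ and the clocks $\fI_{uv}$ pointing into $v$. Distinct vertices own independent clocks.

\subsection{Probabilistic tools}
We use one form of the Chernoff bound. If $X$ is binomial with $\E X\ge\nu$, then
\begin{equation}\label{eq:chernoff}
\P(X\le\nu/2)\le e^{-\nu/8}.
\end{equation}

\section{Forced infections}\label{sec:forced}

A vertex is not immune just after a deimmunization mark, and it can become immune only at a recovery mark. This gives the following rule, which holds whatever happens elsewhere in the graph.
\begin{quote}
\textbf{Forcing rule.} Suppose that $v$ has a deimmunization mark at time $s$ and no recovery mark in $(s,t]$. If an infected vertex sends an arrow to $v$ during $(s,t]$, then $v$ is infected from the time of that arrow through time $t$.
\end{quote}

A \emph{block of length $L$} is a path with $L$ vertices. It is \emph{full} when all its vertices are infected. Define
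\[
q_L:=e^{-1}\bigl(1-e^{-\alpha/(2L)}\bigr)^L\bigl(1-e^{-\la/(2L^2)}\bigr)^L .
\]
Note that $q_L>0$ for all rates, and that $q_L\to e^{-1}$ as $\la,\alpha\to\infty$ with $L$ fixed.

\begin{lemma}\label{lem:block}
Let $B$ be a block of length $L$, let $u\notin B$ have a neighbor in $B$, and let $J=(t,t+1/L]$. There is an event of probability $q_L$, determined by the clocks that the vertices of $B$ own during $J$, on which the following holds: if $u$ is infected throughout $J$, then $B$ is full at the end of $J$.
\end{lemma}

\begin{proof}
List the vertices of $B$ as $v_1,\dots,v_L$ so that each $v_i$ has a neighbor $u_i\in\{u,v_1,\dots,v_{i-1}\}$. Split the second half of $J$ into consecutive intervals $J_1,\dots,J_L$ of length $1/(2L^2)$. For every $i$, require that $v_i$ have no recovery mark in $J$, a deimmunization mark in the first half of $J$, and an arrow from $u_i$ in $J_i$. This event has probability $q_L$. By the forcing rule and induction on $i$, the vertex $v_i$ is then infected from the end of $J_i$ to the end of $J$.
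\end{proof}

On trees we need the exact chance of crossing one edge. Fix neighbors $u,v$ and a starting time $s$. Declare $v$ \emph{closed} at time $s$. From then on, $v$ becomes \emph{open} at each mark of $\fD_v$ and closed at each mark of $\fR_v$. Let $\pi_{uv}(s)$ be the first time after $s$ at which $u$ sends an arrow to $v$ while $v$ is open, provided that $u$ has had no recovery mark since time $s$. If there is no such time, or if $s=\infty$, put $\pi_{uv}(s)=\infty$.

\begin{lemma}[{cf.\ \cite[Section 3]{LN}}]\label{lem:edge}
Let $S$ be a stopping time. Then $\pi_{uv}(S)$ is a stopping time, and
\[
\P(\pi_{uv}(S)<\infty\mid\mathcal F_S)=p\qquad\text{on }\{S<\infty\}.
\]
If $u$ is infected at time $S$ and $\pi_{uv}(S)<\infty$, then $v$ is infected at time $\pi_{uv}(S)$.
\end{lemma}

\begin{proof}
The first claim is clear from the definition, and the last is the forcing rule. By the strong Markov property, it remains to compute the probability for $S=0$. Let $p_c$ and $p_o$ be the chances of success when $v$ is currently closed and open, respectively. When $v$ is closed, $\fD_v$ competes with $\fR_u$. When it is open, $\fI_{uv}$ competes with $\fR_v$ and $\fR_u$. Hence
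\[
p_c=\frac{\alpha}{\alpha+1}\,p_o,\qquad p_o=\frac{\la+p_c}{\la+2},
\]
and solving gives $p_c=p$.
\end{proof}

\section{Long survival on sparse random graphs}\label{sec:sparse}

We first prove a criterion for exponential survival, which will also be used in Section \ref{sec:heavy}. We then verify it by a depth-first search.

\subsection{Joined families of blocks}

\begin{definition}
A family of $m$ vertex-disjoint blocks is \emph{$\ep$-joined} if any two disjoint subfamilies, each with at least $\ep m$ blocks, are connected by an edge.
\end{definition}

\begin{lemma}\label{lem:joined}
Suppose that part of the pairing has been revealed, and that the revealed graph contains $m$ disjoint blocks, each with at least $M$ free half-edges. If $\ep^2M^2m\ge4\ell$, then with conditional probability at least $1-(3/e^2)^m$ these blocks are $\ep$-joined in the final graph.
\end{lemma}

\begin{proof}
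Fix two disjoint subfamilies with at least $\ep m$ blocks each, and let $X$ and $Y$ be their sets of free half-edges. Both sets have size at least $s:=\ep mM$. Reveal the partners of the half-edges of $X$ one at a time. This takes at least $s/2$ steps. Until $Y$ is hit, each step hits it with probability at least $s/\ell$. So $Y$ is missed with probability at most $e^{-s^2/(2\ell)}\le e^{-2m}$. There are at most $3^m$ choices of the two subfamilies.
\end{proof}

\subsection{Dynamics on a joined family}

\begin{lemma}\label{lem:dynamics}
Let $q=q_L$. Suppose that a finite graph contains a $(q/24)$-joined family of $m\ge5$ blocks of length $L$, and start with every vertex infected. Then for every integer $k\ge1$,
\[
\P(\tau\le k/L)\le 2k\,e^{-qm/96}.
\]
\end{lemma}

\begin{proof}
Put $a:=\lceil qm/4\rceil$. Condition on $\mathcal F_t$, and suppose that at least $a$ blocks are full at time $t$. We claim that at least $a$ blocks are full at time $t+1/L$, except with probability $2e^{-qm/96}$. The lemma follows by applying this claim $k$ times.

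Choose a family $\mathcal A$ of exactly $a$ full blocks. Let $\mathcal A'$ consist of the blocks of $\mathcal A$ with no recovery mark in $J=(t,t+1/L]$. These blocks stay full throughout $J$. Their number is $\mathrm{Bin}(a,e^{-1})$, with mean at least $qm/12$. By \eqref{eq:chernoff}, we have $|\mathcal A'|\ge qm/24$ except with probability $e^{-qm/96}$.

Condition on such an $\mathcal A'$. Since the family is $(q/24)$-joined, fewer than $qm/24$ blocks outside $\mathcal A$ have no edge to $\mathcal A'$. So at least $m-a-qm/24\ge m/2$ blocks outside $\mathcal A$ have a neighbor in a block of $\mathcal A'$. Apply Lemma \ref{lem:block} to each of them. The resulting events involve clocks owned by disjoint blocks outside $\mathcal A$. They are therefore conditionally independent, each of probability $q$. By \eqref{eq:chernoff}, more than $qm/4$ of them occur, except with probability $e^{-qm/16}$. This proves the claim.
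\end{proof}

\begin{corollary}\label{cor:criterion}
Assume that $0<d<\infty$, and fix $\la,\alpha>0$. Let $L\in\N$ and $M,\gamma>0$ be constants with
\begin{equation}\label{eq:criterion}
q_L^2\,\gamma M^2\ge5000\,d .
\end{equation}
Suppose that, after a suitable part of the pairing of $\mathcal G_{conf}(n,\mu)$ is revealed, w.h.p.\ the revealed graph contains at least $\gamma n$ disjoint blocks of length $L$, each with at least $M$ free half-edges. Then the process started with every vertex infected satisfies $\tau=e^{\Theta(n)}$ w.h.p.
\end{corollary}

\begin{proof}
W.h.p.\ $\ell\le2dn$. Let $m\ge\gamma n$ be the number of blocks, and let $\ep=q_L/24$. Then $\ep^2M^2m\ge 5000\,dn/576\ge4\ell$, so the blocks are w.h.p.\ $\ep$-joined by Lemma \ref{lem:joined}. Lemma \ref{lem:dynamics} with $k=\lfloor e^{q_L\gamma n/200}\rfloor$ gives $\tau>k/L$ w.h.p.

For the upper bound, the infection is extinct after any unit time interval in which there are no arrows and every vertex has a recovery mark. When $\ell\le2dn$, each unit interval has this property with probability at least $e^{-2\la dn}(1-e^{-1})^n\ge e^{-Cn}$, where $C=2\la d+1$. Disjoint intervals are independent, so $\tau\le e^{2Cn}$ w.h.p.
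\end{proof}

\subsection{A path with many free half-edges}

\begin{lemma}\label{lem:path}
Assume that $d<\infty$ and $\E D(D-2)>0$. There are a constant $\beta=\beta(\mu)>0$ and a way of revealing part of the pairing such that, w.h.p., the revealed graph contains a path on which at least $\beta n$ vertices have a free half-edge.
\end{lemma}

\begin{proof}
Since $\E D^2>2d$, we can choose $K\in\N$ and $\delta>0$, and then $\eta\in(0,d/4)$, such that
\[
\sum_{j\le K}j^2\bigl(\mu(j)-2\eta\bigr)>(2+2\delta)d .
\]
Put $k=\lfloor\eta n\rfloor$, and let $n_j$ be the number of vertices of degree $j$. By the law of large numbers, w.h.p.
\begin{equation}\label{eq:drift}
\ell>2k\qquad\text{and}\qquad\sum_{j\le K}j^2(n_j-2k)\ge(2+2\delta)\ell .
\end{equation}
Fix degrees that satisfy \eqref{eq:drift}.

We maintain a path and a set of \emph{visited} vertices, both initially empty, and repeat the following step $k$ times.
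\begin{enumerate}
\item As long as the last vertex of the path has no free half-edge, delete it from the path. If the path is now empty, restart it at any vertex with a free half-edge, and declare that vertex visited.
\item Reveal the partner of a free half-edge of the last vertex. If the partner belongs to an unvisited vertex, declare that vertex visited and append it to the path.
\end{enumerate}
All half-edges of an unvisited vertex are free. Moreover, a vertex leaves the path only after all its half-edges are paired. Hence \emph{every visited vertex with a free half-edge lies on the path}.

If a vertex of degree at most $K$ is appended in part (2) of step $i$, let $X_i$ be its degree. Otherwise let $X_i=0$. At most $2k$ vertices are ever visited, so given the past, a vertex of degree $j$ is appended with probability at least $j(n_j-2k)/\ell$. By \eqref{eq:drift}, the conditional mean of $X_i$ is at least $2+2\delta$. Since $0\le X_i\le K$, Chebyshev's inequality for the associated martingale gives
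\[
\P\bigl(X_1+\dots+X_k<(2+\delta)k\bigr)\le\frac{K^2}{\delta^2k}\longrightarrow0 .
\]
Only $2k$ half-edges have been paired. So w.h.p.\ the visited vertices of degree at most $K$ still carry at least $\delta k$ free half-edges. These belong to at least $\delta k/K$ vertices, all of which lie on the path. We may take $\beta=\delta\eta/(2K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
Let $L$ be a constant to be chosen, and put $M=\beta L/2$. Cut the path of Lemma \ref{lem:path} into at most $n/L$ consecutive blocks of length $L$, discarding fewer than $L$ vertices at the end. Call a vertex \emph{loose} if it has a free half-edge.

The blocks with fewer than $M$ loose vertices contain at most $\beta n/2$ loose vertices in total. For large $n$, the other blocks thus contain at least $\beta n/2-L\ge\beta n/4$ of them. Hence at least $\gamma n$ blocks have $M$ or more free half-edges, where $\gamma=\beta/(4L)$.

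We have $\gamma M^2=\beta^3L/16$. Choose $L=L(\mu)$ so that this is at least $9\cdot5000\,d$. Then choose $c_\mu$ so that $q_L\ge1/3$ for all $\la,\alpha>c_\mu$. Now \eqref{eq:criterion} holds, and Corollary \ref{cor:criterion} proves the theorem for $\mathcal G_{conf}(n,\mu)$. When $\E D^2<\infty$, the result passes to $\mathcal G(n,\mu)$ as explained in Section \ref{subsec:graphs}. \qed

\subsection{The assumption of finite mean}\label{subsec:infinite}
The following example is not used in any proof. It shows that Theorem \ref{thm:sparse} is false without the assumption $d<\infty$.

Let $x_1=2$ and $x_k=(2^kx_{k-1})^3$ for $k\ge2$, and put $\mu(x_k)=2^{-k}$. All degrees are even, and $\E D(D-2)=\infty$. Take $n=2^k$. With probability $(1-2/n)^{n-1}\to e^{-2}$, one vertex, the \emph{hub}, has degree $x_k$ and all other degrees are smaller. The other vertices then have at most $s=nx_{k-1}$ half-edges in total, while the hub has $s^3$. Two of these half-edges are paired with each other with probability $O(1/s)$. So with probability $e^{-2}-o(1)$, every edge meets the hub.

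On such a graph, split a time window of length $6\log n$ into three equal parts. With probability at least $(1-3/n)n^{-6\alpha}$, every vertex has a recovery mark in each part and the hub has no deimmunization mark in the window. Suppose that this happens. If the hub is never infected during the first part, the infection is extinct by the end of that part. Otherwise the hub is immune throughout the third part, and the infection is extinct by the end of the window. Repeating over disjoint windows, we find that for all $\la,\alpha>0$,
\[
\P\bigl(\tau\le n^{6\alpha+1}\bigr)\ge e^{-2}-o(1)\qquad\text{along }n=2^k .
\]

\section{Long survival on heavy-tailed graphs}\label{sec:heavy}

Here the vertices of high degree already serve as blocks, and no edge needs to be revealed.

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Fix $\la,\alpha>0$ and take $L=1$. Since $q_1>0$, condition \eqref{eq:heavy} provides an $M$ for which $\gamma:=\mu([M,\infty))/2$ satisfies $q_1^2\gamma M^2\ge5000\,d$. By the law of large numbers, w.h.p.\ at least $\gamma n$ vertices have degree at least $M$. Each of them is a block of length $1$ with at least $M$ free half-edges, so Corollary \ref{cor:criterion} applies.
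\end{proof}

\section{Strong survival on trees}\label{sec:tree}

The argument uses only $\mathcal T$ and its clocks, so neither the host tree nor the initial states of vertices other than $\rho$ play any role. We may assume that $d<\infty$. Indeed, if $d=\infty$, we work in the subtree obtained by keeping at most $K$ children of each vertex, where $p^2\,\E\min(D,K)>1$.

\subsection{Round trips}
For $u\in\mathcal T$ and $s\in[0,\infty]$, we define the time $\sigma_k(u,s)$ at which a \emph{round trip of depth $k$}, started from $u$ at time $s$, comes back. Put $\sigma_0(u,s)=s$. To define $\sigma_{k+1}(u,s)$, try to infect each child $v$ of $u$ and to make a round trip of depth $k$ from there. That attempt ends at time
\[
\theta_v:=\sigma_k\bigl(v,\pi_{uv}(s)\bigr).
\]
Let $w$ be the child with the smallest $\theta_v$, with ties broken by a fixed order, and put
\[
\sigma_{k+1}(u,s):=\pi_{wu}(\theta_w).
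\]
If $u$ has no children, put $\sigma_{k+1}(u,s)=\infty$. Induction on $k$ and Lemma \ref{lem:edge} give three properties.
\begin{enumerate}
\item[(a)] If $S$ is a stopping time, so is $\sigma_k(u,S)$. The duration of the trip is determined by the subtree of descendants of $u$ (including $u$) and by the clocks of that subtree after time $S$.
\item[(b)] If $u$ is infected at time $s$ and $\sigma_k(u,s)<\infty$, then $u$ is infected at time $\sigma_k(u,s)$.
\item[(c)] If $\sigma_k(u,s)\le t<\infty$, then some path of $k$ edges descending from $u$ carries arrows at increasing times in $(s,t]$.
\end{enumerate}

\begin{lemma}\label{lem:trip}
Let $r_k:=\P(\sigma_k(\rho,0)<\infty)$. If $p^2d>1$, there is $x_*=x_*(\mu,\la,\alpha)>0$ such that $r_k\ge x_*$ for all $k$.
\end{lemma}

\begin{proof}
Let $D$ be the number of children of $\rho$ in $\mathcal T$, and let $Z$ be the time of the first recovery mark of $\rho$. For a child $v$, put $g(Z):=\P(\pi_{\rho v}(0)<\infty\mid Z)$. Then $Z$ is independent of $D$, and $\E g(Z)=p$ by Lemma \ref{lem:edge}.

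Consider the times $\theta_v$ in the definition of $\sigma_{k+1}(\rho,0)$, and condition on $D$ and $Z$. By (a), each $\theta_v$ is a function of $\fI_{\rho v}$, the subtree of $v$, and the clocks of that subtree. So the $\theta_v$ are conditionally independent. The time $\pi_{\rho v}(0)$ does not depend on the shape of the subtree of $v$, which has law $GW(\mu)$. The strong Markov property at this time therefore gives
\[
\P(\theta_v<\infty\mid D,Z)=g(Z)\,r_k .
\]

Now drop the conditioning. The time $\theta_w=\min_v\theta_v$ is a stopping time, and when it is finite, $w$ is known at that time. By Lemma \ref{lem:edge}, the last step from $w$ to $\rho$ then succeeds with probability $p$. Hence
\[
r_{k+1}=F(r_k),\qquad\text{where}\quad F(x):=p\,\E\bigl[1-(1-g(Z)x)^D\bigr].
\]
The function $F$ is non-decreasing on $[0,1]$. By dominated convergence, $F(x)/x\to p^2d>1$ as $x\downarrow0$. So $F(x_*)\ge x_*$ for some $x_*\in(0,1)$. Since $r_0=1$, induction gives $r_k\ge x_*$ for all $k$.
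\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}
The expected number of paths of $k$ edges descending from $\rho$ is $d^k$. Each carries arrows at increasing times in $(0,t]$ with probability at most $(\la t)^k/k!$. By (b), (c) and Lemma \ref{lem:trip},
\[
\P(\rho\text{ is infected at some time after }t)\ge\P\bigl(t<\sigma_k(\rho,0)<\infty\bigr)\ge x_*-\frac{(d\la t)^k}{k!}.
\]
Let $k\to\infty$, and then $t\to\infty$. With probability at least $x_*$, the vertex $\rho$ is infected at arbitrarily late times. Almost surely it also has arbitrarily late recovery marks, so on this event it is re-infected infinitely often. \qed

\end{document}
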